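\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}
\newcommand{\g}{\mathfrak g}\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}\newcommand{\fu}{\mathfrak u}
\newcommand{\fo}{\mathfrak o}\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\aut}{\mathfrak{aut}}
\newcommand{\cH}{\mathcal H}\newcommand{\cD}{\mathcal D}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\dd}{\mathtt d}\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\U}{U}\DeclareMathOperator{\tr}{tr}
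\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Cas}{Cas}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Heis}{Heis}

\begin{document}

\title{An elementary proof of the classification of\\
semibounded representations of hermitian Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
K.-H.~Neeb classified the irreducible semibounded unitary representations
of the Lie groups attached to infinite dimensional irreducible hermitian
symmetric spaces. We give a short proof of this classification for flat,
negatively curved and positively curved spaces. A commutator estimate shows
that a bounded irreducible representation of the isotropy group is
holomorphically inducible exactly when the invariant form on its generalized
Verma module is positive semidefinite. We decide this condition directly,
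without reproducing kernels and without the classification of unitary
highest weight modules.\\
{\em Keywords:} Banach--Lie group, semibounded representation,
hermitian symmetric space, energy bound, unitary highest weight module.\\
{\em MSC2020:} 22E65, 22E66, 22E45.
\end{abstract}

\section*{Introduction}

Let $G$ be a Banach--Lie group with Lie algebra $\g$, and let $(\pi,\cH)$
be a unitary representation which is {\it smooth}, so that the smooth
vectors form a dense subspace $\cH^\infty$. The function
\[ s_\pi(x):=\sup\{\la i\dd\pi(x)\xi,\xi\ra : \xi\in\cH^\infty,\ \|\xi\|=1\}\]
on $\g$ is convex, positively homogeneous and $\Ad(G)$-invariant. The points
near which it is bounded therefore form an open invariant convex cone
$W_\pi$. One calls $\pi$ {\it semibounded} if $W_\pi\ne\emptyset$, and
{\it bounded} if it is norm continuous.

In \cite{Ne12}, Neeb determined the irreducible semibounded representations
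of hermitian Lie groups $(G,\theta,d)$. Here $G/K$ is a hermitian Hilbert
symmetric space and $\g_\C=\fp^+\oplus\fk_\C\oplus\fp^-$ (see
Section~\ref{sec:1} for the definitions). His classification consists of
the following assertions, all of which are proved below.
\begin{description}
\item[\rm(1)] If $G$ is full, then every non-empty open invariant convex
cone in $\fk$ meets the center (Proposition~\ref{prop:cone}). Whenever $\fk$
has this property, holomorphic induction is a bijection from the inducible
bounded irreducible representations of $K$ onto the irreducible semibounded
representations of $G$ of positive energy. For irreducible $G$, positivity
of the energy can be achieved by passing to the dual
(Theorem~\ref{thm:bij}).
\item[\rm(2)] If $K$ is a product of unitary groups, then a bounded
irreducible representation factors as $\rho_0\otimes\rho_1$, where $\rho_0$
is given by a highest weight and $\rho_1$ has no influence on inducibility
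(Proposition~\ref{prop:red}).
\item[\rm(3)] In the flat case and for negative $JH^*$-triples, $\rho$ is
inducible if and only if $\dd\rho([z^*,z])\ge0$ for $z\in\fp^+$
(Theorems~\ref{thm:flat} and~\ref{thm:neg}).
\item[\rm(4)] For positive $JH^*$-triples of types I--III, there is an
explicit list of the inducible $\rho_0$ (Classification
Theorem~\ref{thm:class}). For type IV, $\fp$ acts trivially in every
semibounded representation (Theorem~\ref{thm:IV}).
\end{description}

The proof in \cite{Ne12} proceeds through positive definite functions.
It uses the theory of holomorphic induction \cite{Ne13}, an extension theorem
for local analytic operator-valued positive definite functions, complexified
groups, and representations of auxiliary groups of trace class type. The
list in (4) is then derived from \cite{NO98}, which builds on the
classification of unitary highest weight modules \cite{EHW83,Ja83}. For the
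classical series, the latter has since been given a more elementary proof,
based on Dirac inequalities for all Schmid modules and on PRV components
\cite{PPST23}. We need none of these results. Two observations replace them.

First, positivity of the invariant form on $S(\fp^+)\otimes V$ forces a
linear energy bound, and this makes integration to $G$ automatic
(Theorem~\ref{thm:int}). By continuity, inducibility becomes a question on
finite dimensional Lie algebras. For negative triples it is answered, for
all types at once, by the Theorem of the Highest Weight. Second, a single
vector of degree one leads from a unitary module of $\fu(n,r)$ to one of
$\fu(n,r-1)$ whose Young diagram has one more row (Lemma~\ref{lem:step}).
Induction then gives the exact necessary condition for type I, in finite and
infinite rank, and most of it for types II and III.

Several of the techniques are classical. The averaging in
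Section~\ref{sec:2} is a simple case of Dixmier's \cite{Di49}. Integration
by energy bounds and analytic vectors goes back to Nelson \cite{Nel59} and
Goodman--Wallach \cite{GW84}; for Banach--Lie algebras see \cite{Ne11,Me11}.
The spectral cutoff in Lemma~\ref{lem:ground} is adapted from \cite{Ne13}.
Casimir estimates and tensor products of oscillator representations are used
as in \cite{KV78,EHW83,Ja83,PPST23} and, in infinite rank, in
\cite{BNRT07,BNRT08}. Testing integrality on a determinant or Pfaffian
follows \cite{Wa79,BNRT07}. The unitary highest weights of $\fu(n,r)$ were
described by Olshanski \cite{Ol80}, and restriction along a chain of
subalgebras is also the idea behind Molev's Gelfand--Tsetlin bases for these
modules \cite{Mo89}.

Beyond textbook material, we quote only results that identify the objects in
the statement. These are Kaup's list of triples, the groups constructed in
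\cite{Ne02}, the Kirillov--Olshanski list of representations of
$\U_\infty(\cH)$, and a smoothness criterion which serves to translate the
definition of holomorphic induction.

\medskip
{\bf Notation and conventions:} Group representations are unitary, and
scalar products are linear in the first variable. For $z\in\g_\C$ we put
$z^*:=-\overline z$. A {\it unitary module} of a $*$-invariant subalgebra of
$\g_\C$ is a pre-Hilbert space on which it acts with
$\la x\xi,\eta\ra=\la\xi,x^*\eta\ra$. We fix a compatible norm on $\g_\C$
with $\|x^*\|=\|x\|$ and $\|[x,y]\|\le\|x\|\|y\|$.

\section{Hermitian Lie groups and $JH^*$-triples}\label{sec:1}

This section recalls the setting of \cite{Ne12}.

\begin{defn}
Let $G$ be a connected Banach--Lie group with an involution $\theta$, let
$\g=\fk\oplus\fp$ be the eigenspace decomposition, $K:=(G^\theta)_0$ and
$d\in\fz(\fk)$. Then $(G,\theta,d)$ is {\it hermitian} if $\fp$ is a complex
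Hilbert space with complex structure $\ad d$, the algebra $\fk$ acts on
$\fp$ by skew-hermitian operators, and $\ker\ad_\fp\subseteq\fz(\fk)$. It is
{\it irreducible} if $\fk$ acts irreducibly on $\fp$, and {\it flat} if
$[\fp,[\fp,\fp]]=0$.
\end{defn}

{\it We assume throughout that $G/K$ is simply connected.} This can be
arranged by passing to the universal covering of $G$. On $\g$ we have
$\theta=\Ad(\exp\pi d)$, so $\exp 2\pi d$ is central. Moreover
$\ker\ad_\fp=\fz(\g)$, and for irreducible $G$ Schur's Lemma gives
$\fz(\fk)=\R d+\fz(\g)$.

The spaces $\fp^\pm:=\ker(\ad d\mp i)\subseteq\g_\C$ are abelian, and
$\fp\cong\fp^+$ is a $JH^*$-triple under $\{x,y,z\}:=[[x,\overline y],z]$.
Suppose that $G$ is irreducible and not flat, and that $\dim\fp=\infty$. By
Kaup's classification \cite{Ka83,Ka97}, this triple is, up to a non-zero
real factor in the product, one of the following.
\begin{description}
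\item[\rm(I)] The Hilbert--Schmidt operators $\cH_-\to\cH_+$, with product
$xy^\dagger z+zy^\dagger x$, where $y^\dagger$ is the adjoint operator.
\item[\rm(II), (III)] The skew-symmetric, resp.\ symmetric, Hilbert--Schmidt
operators on $\cH$, with the same product.
\item[\rm(IV)] The complexification of a real Hilbert space $\cH_\R$, with
conjugation $\sigma$ and product
$\la x,y\ra z+\la z,y\ra x-\la x,\sigma z\ra\sigma y$.
\end{description}
The triple is {\it positive} or {\it negative} according to the sign of the
factor. The Lie algebra $\aut(\fp)$ of its automorphism group is the image of
\begin{equation}\label{eq:aut}
\fu(\cH_+)\oplus\fu(\cH_-),\qquad\fu(\cH),\qquad\R i\oplus\fo(\cH_\R),
\end{equation}
respectively, under the natural action. We call $G$ {\it full} if, in
addition, $\ad_\fp\fk=\aut(\fp)$.

\begin{defn}
(a) A smooth representation $\pi$ of $G$ has {\it positive energy} if
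$-i\dd\pi(d)$ is bounded below. This holds in particular if $d\in W_\pi$.

(b) Let $(\rho,V)$ be a bounded representation of $K$. A representation
$(\pi,\cH)$ of $G$ is {\it holomorphically induced} from $\rho$ if $V$ is a
$K$-subrepresentation which generates $\cH$ and, for each $\xi\in\cH$, the
function $f_\xi(g):=p_V\pi(g)^{-1}\xi$ represents a holomorphic section of
$G\times_KV$. Here $p_V$ is the orthogonal projection, and the last condition
means that $f_\xi$ is smooth and annihilated by the left invariant vector
fields $L_z$, $z\in\fp^+$. If such a $\pi$ exists, then $\rho$ is
{\it inducible}.
\end{defn}

\section{Open invariant cones}\label{sec:2}

In this section we locate central elements in invariant cones by forming
finite averages. The property we need is:
\begin{description}
\item[\rm(C)] Every non-empty open invariant convex cone in $\fk$ meets
$\fz(\fk)$.
\end{description}
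Equivalently, $\fk/\fz(\fk)$ has no proper non-empty open invariant convex
cone. If $x\in W_\pi$, then $\frac12(x+\theta x)\in W_\pi\cap\fk$. Hence (C)
implies
\begin{equation}\label{eq:center}
W_\pi\cap\fz(\fk)\ne\emptyset\quad\text{for every semibounded }\pi .
\end{equation}

\begin{prop}\label{prop:cone}
Full hermitian Lie groups satisfy {\rm(C)}.
\end{prop}

\begin{proof}
We first show that a non-empty open invariant convex subset $W$ of one of
the algebras \eqref{eq:aut} meets the center.

Let $W\subseteq\fu(\cH)$. If $\dim\cH<\infty$, we average over $\U(\cH)$.
Otherwise we choose $x$ with finite spectrum such that $W$ contains a ball
of radius $\delta$ around $x$. For some eigenvalue $it$, the kernel of
$y:=x-it\1$ has the same dimension as $\cH$. For each $N$, the operator $y$
therefore has $N$ unitary conjugates supported in mutually orthogonal
subspaces. The average of the corresponding conjugates of $x$ has distance
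$\|y\|/N$ from $it\1$, and $W$ contains the $\delta$-ball around it. Thus
$it\1\in W$.

Let $x\in W\subseteq\fo(\cH_\R)$. Choose anticommuting orthogonal complex
structures $I,I'$ on $\cH_\R$. Both are exponentials. As
$\frac12(x+IxI^{-1})$ lies in $W\cap\fu(\cH_\R,I)$, the first case gives
$tI\in W$ for some $t$. Conjugation by $I'$ gives $-tI\in W$, so $0\in W$.

In a direct sum we treat one component at a time, keeping the other fixed.

Now let $W\subseteq\fk$ be a non-empty open invariant convex cone. By the
Open Mapping Theorem, $\ad_\fp W$ is open in $\aut(\fp)$. Applying the above
to its preimage in \eqref{eq:aut}, we see that it meets $\R i\1$. Hence $W$
meets $\R d+\ker\ad_\fp\subseteq\fz(\fk)$.
\end{proof}

\section{Semiboundedness and positive energy}\label{sec:3}

This section contains the analytic part of the proof. It reduces the
classification to the positivity of a hermitian form.

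\subsection{Extendable modules}

\begin{defn}
Let $\fs=\fs^+\oplus\fs^0\oplus\fs^-$ be a $*$-invariant subalgebra of
$\g_\C$ with $\fs^\pm\subseteq\fp^\pm$ and $\fs^0\subseteq\fk_\C$. A unitary
$\fs^0$-module $V$ is {\it extendable} if it is an $\fs^0$-submodule of a
unitary $\fs$-module in which $\fs^-V=0$. For a bounded representation of
$K$ we understand this with $\fs=\g_\C$.
\end{defn}

Submodules, orthogonal direct sums and tensor products of extendable modules
are clearly extendable. The generalized Verma module
\[ M(V):=U(\fs)\otimes_{U(\fs^0+\fs^-)}V=\bigoplus_{n\ge0}S^n(\fs^+)\otimes V\]
carries a unique hermitian form which extends the scalar product of $V$ and
satisfies $\la x\xi,\eta\ra=\la\xi,x^*\eta\ra$. Different degrees are
orthogonal. {\it The module $V$ is extendable if and only if this form is
positive semidefinite.} Indeed, the natural map from $M(V)$ to a module as
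in the definition preserves the forms, and for the converse we divide $M(V)$
by the radical.

Let $(\rho,V)$ be a bounded representation of $K$, $z_j,w_j\in\fp^+$ and
$v,v'\in V$. Commuting the $w_j^*$ to the right expresses
\begin{equation}\label{eq:form}
\la z_1\cdots z_nv,\;w_1\cdots w_nv'\ra
\end{equation}
as a sum of terms $\la\dd\rho(y_1)\cdots\dd\rho(y_m)v,v'\ra$, where the
$y_i\in[\fp^-,\fp^+]$ are iterated brackets of the $z_j$ and $w_j^*$. So
\eqref{eq:form} is jointly continuous, and {\it semidefiniteness may be
tested on dense subspaces of $\fp^+$ and $V$}.

\subsection{The Integration Theorem}

\begin{thm}\label{thm:int}
Let $(\rho,V)$ be a bounded representation of $K$ with
$\dd\rho(d)=i\gamma\1$ for some $\gamma\in\R$, for instance an irreducible
one. Then $\rho$ is inducible if and only if it is extendable. In this case
there is a smooth representation $(\pi_\rho,\cH_\rho)$, holomorphically
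induced from $\rho$, with the following properties.
\begin{description}
\item[\rm(a)] $d\in W_{\pi_\rho}$, and $V$ is the lowest eigenspace of
$-i\dd\pi_\rho(d)$.
\item[\rm(b)] $\pi_\rho$ is irreducible if and only if $\rho$ is.
\item[\rm(c)] Suppose that a representation $(\pi,\cH)$ of $G$ contains
$(\rho,V)$, and that a dense $\fk$-invariant subspace $V^0\subseteq V$
consists of smooth vectors annihilated by $\fp^-$. Then the inclusion of $V$
extends to an isometric intertwiner $\cH_\rho\to\cH$.
\end{description}
\end{thm}

\begin{proof}
Let $\rho$ be extendable. We write $\cD=\bigoplus_n\cD_n$ for the quotient
of $M(V)$ by the radical and $\cH_\rho$ for its completion. Put
$b:=\|\dd\rho\|$.

{\bf Step 1} (energy bounds). Let $x=x^*\in\fk_\C$ and let $\xi\in\cD_n$ be
a unit vector. The element $x$ acts on $z_1\cdots z_nv$ by the Leibniz rule.
So the continuity of \eqref{eq:form} gives
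$\|x^m\xi\|\le C_\xi(n+b)^m\|x\|^m$ for all $m$. By Cauchy--Schwarz,
$\|x\xi\|^m\le\|x^m\xi\|$ if $m$ is a power of $2$. Letting $m\to\infty$, we
get $\|x\xi\|\le(n+b)\|x\|$.

For $z\in\fp^+$ with $\|z\|\le1$, let $a_n$ be the norm of
$z:\cD_n\to\cD_{n+1}$, and $a_{-1}:=0$. Then $a_n$ is also the norm of
$z^*:\cD_{n+1}\to\cD_n$. The identity
\[ \|z\xi\|^2=\|z^*\xi\|^2+\la[z^*,z]\xi,\xi\ra \]
gives $a_n^2\le a_{n-1}^2+n+b$, hence $a_n^2\le(n+1)(n+b)$. So there is a
constant $C$ with
\begin{equation}\label{eq:energy}
\|x\xi\|\le C(n+1)\|x\|\|\xi\|\quad\text{for }x\in\g_\C,\
\xi\in\cD_0+\dots+\cD_n .
\end{equation}
Since $(n+1)\cdots(n+m)\le2^{n+m}m!$, iteration yields
\[ \|x_1\cdots x_m\xi\|\le2^n(2C)^m\,m!\,\|x_1\|\cdots\|x_m\|\,\|\xi\|.\]
Thus $e^x\xi:=\sum_mx^m\xi/m!$ is holomorphic in $x$ on the ball
$\mathcal B:=\{\|x\|<1/(2C)\}\subseteq\g_\C$, and so is
$x\mapsto e^x|_V\in B(V,\cH_\rho)$.

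{\bf Step 2} (integration). By Nelson's theorem on analytic vectors, each
$x\in\g$ is essentially skew-adjoint on $\cD$. Let $u(x)$ be the exponential
of its closure. Then $u(x)\xi=e^x\xi$ for $x\in\g\cap\mathcal B$ and
$\xi\in\cD$. Let $x,y\in\g$ be so small that, for complex $|t|<2$, the
Baker--Campbell--Hausdorff series $tx*ty$ converges and $tx$, $ty$, $tx*ty$
lie in $\mathcal B$. For $\xi,\eta\in\cD$, the functions
\[ t\mapsto\la e^{ty}\xi,e^{-\bar tx}\eta\ra
\quad\text{and}\quad t\mapsto\la e^{tx*ty}\xi,\eta\ra \]
are holomorphic for $|t|<2$. Their Taylor series agree because
$e^{tx}e^{ty}=e^{tx*ty}$ in $U(\g_\C)[[t]]$. For $t=1$ we obtain
$u(x)u(y)=u(x*y)$.

By the Monodromy Principle, $\exp x\mapsto u(x)$ extends to a representation
$\pi_\rho$ of the universal covering $\widetilde G$. By Step~1, the elements
of $\cD$ have analytic orbit maps, and the derived action on $\cD$ is the
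given one. In particular, $V$ generates $\cH_\rho$, and the subgroup
generated by $\exp\fk$ acts on $V$ through $\rho$. As $G/K$ is simply
connected, this subgroup contains the kernel of $\widetilde G\to G$. The
kernel is central and fixes $V$ pointwise, so $\pi_\rho$ factors through $G$.

{\bf Step 3} (holomorphic induction). In any representation $\pi$ containing
$\rho$, we have for $z\in\g_\C$ and smooth $v\in V$
\begin{equation}\label{eq:hol}
L_z\la f_\xi(g),v\ra=\la\xi,\pi(g)\dd\pi(\overline z)v\ra .
\end{equation}
For $\pi_\rho$, the function $f_\xi(g)=(\pi_\rho(g)|_V)^*\xi$ is smooth by
Step~1, so \eqref{eq:hol} shows that $\pi_\rho$ is holomorphically induced.
Conversely, let $\pi$ be holomorphically induced from any bounded $\rho$.
For $v\in V$, the function $\la\pi(g)v,v\ra=\la v,f_v(g)\ra$ is smooth, and
this implies that $v$ is a smooth vector \cite[Sect.~7]{Ne10}. By
\eqref{eq:hol}, $\fp^-V=0$ in the unitary module $\cH^\infty$. Hence $\rho$
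is extendable.

{\bf Step 4.} (a) On $\cD$ we have $-i\dd\pi_\rho(d)=\gamma+N$, where
$N=n$ on $\cD_n$. For $x\in\g$ and $\xi=\sum_n\xi_n\in\cD$,
\eqref{eq:energy} gives
\[ |\la x\xi,\xi\ra|
\le C\|x\|\sum_n(n+1)\big(\|\xi_n\|^2+2\|\xi_n\|\|\xi_{n+1}\|\big)
\le3C\|x\|\la(N+1)\xi,\xi\ra .\]
Since $\cD$ is a core, $s_{\pi_\rho}(d+x)\le1-\gamma$ for $3C\|x\|\le1$.

(b) An operator commuting with $\pi_\rho(G)$ preserves the eigenspace $V$
and is determined by its restriction to $V$. Conversely, a decomposition of
$\rho$ decomposes $\pi_\rho$.

(c) The natural $\g$-map from $U(\g_\C)V^0\subseteq\cD$ to $\cH^\infty$ is
isometric, and its domain is dense by the continuity of \eqref{eq:form}. For
$x\in\g\cap\mathcal B$, the element $\exp x$ acts on these vectors by the
exponential series in both representations. So the extension to $\cH_\rho$
intertwines.
\end{proof}

\subsection{From semiboundedness to holomorphic induction}

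\begin{lem}\label{lem:ground}
Let $(\pi,\cH)$ be a non-zero positive energy representation and
$h\in W_\pi\cap\fz(\fk)$. Then there is a non-zero subspace
$V^0\subseteq\cH^\infty$, invariant under $K$ and $\fk$ and annihilated by
$\fp^-$, such that the representation of $K$ on its closure $V$ is bounded
and extendable.
\end{lem}

\begin{proof}
Write $\pi(\exp td)=e^{itX}$, $\pi(\exp th)=e^{itY}$ and
$\gamma:=\inf\Spec X$. Choose $R>0$ and test functions $\varphi$ on
$]\gamma-1,\gamma+1[$ and $\psi$ on $]-R,R[$ with
$T:=\varphi(X)\psi(Y)\ne0$.

Both factors of $T$ are of the form $\int f(t)\pi(\exp ty)\,dt$, where $f$
is a Schwartz function and $y\in\fz(\fk)$. Such an operator commutes with
$\pi(K)$. It also preserves $\cH^\infty$. Indeed,
\[ \pi(\exp x)\int f(t)\pi(\exp ty)\xi\,dt
=\int f(t)\pi(\exp ty)\,\pi\big(\exp(e^{-t\ad y}x)\big)\xi\,dt .\]
The group $e^{\R\ad y}$ is bounded, and for smooth $\xi$ each derivative of
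$x\mapsto\pi(\exp x)\xi$ is bounded near $0$. So we may differentiate under
the integral to any order.

Put $V^0:=T\cH^\infty$. For $z\in\fp^-$ we have
$\dd\pi(z)e^{itX}=e^{it(X+1)}\dd\pi(z)$ on $\cH^\infty$, and hence
$\dd\pi(z)\varphi(X)=\varphi(X+1)\dd\pi(z)=0$. Thus $\fp^-V^0=0$. Finally,
let $s_\pi(h+x)\le C$ for $\|x\|\le\delta$. For such $x\in\fk$ and
$v\in V^0$,
\[ \pm\la i\dd\pi(x)v,v\ra\le C\|v\|^2+\la Yv,v\ra\le(C+R)\|v\|^2.\]
So $\|\dd\pi(x)|_{V^0}\|\le C+R$, and the representation of $K$ on $V$ is
bounded. It is extendable because the dense submodule $V^0$ is.
\end{proof}

\begin{thm}\label{thm:bij}
Let $(G,\theta,d)$ be a hermitian Lie group satisfying {\rm(C)}.
\begin{description}
\item[\rm(a)] On equivalence classes, $\rho\mapsto\pi_\rho$ is a bijection
from the inducible bounded irreducible representations of $K$ onto the
irreducible semibounded positive energy representations of $G$. Its inverse
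is restriction to the lowest eigenspace of $-i\dd\pi(d)$.
\item[\rm(b)] If $G$ is irreducible, then $d\in W_\pi\cup-W_\pi$ for every
irreducible semibounded representation $\pi$. In particular, $\pi$ or its
dual has positive energy.
\end{description}
\end{thm}

\begin{proof}
(a) By Theorem~\ref{thm:int}(a),(b), only surjectivity remains. Given $\pi$,
\eqref{eq:center} allows us to choose $(\rho,V)$ as in
Lemma~\ref{lem:ground}. Since $\pi(\exp2\pi d)$ is a scalar,
$\Spec X\subseteq\gamma+\N_0$, so $X=\gamma$ on $V$. By
Theorem~\ref{thm:int}(c), $\pi$ contains $\pi_\rho$. Hence
$\pi\cong\pi_\rho$, and $\rho$ is irreducible.

(b) As $\fz(\g)$ acts by scalars, $W_\pi+\fz(\g)=W_\pi$. From
\eqref{eq:center} and $\fz(\fk)=\R d+\fz(\g)$ we get $td\in W_\pi$ for some
$t\in\R$. Since $W_\pi$ is an open cone, it contains $d$ or $-d$.
\end{proof}

\subsection{Reduction to highest weights}

Let $\cH$ be an infinite dimensional real or complex Hilbert space, and let
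$\U_\infty(\cH)$ be the identity component of the group of unitaries $g$
with $g-\1$ compact. The Kirillov--Olshanski Theorem (\cite{Ki73,Ol78}; see
\cite{Ne14} for inseparable $\cH$) says that every continuous representation
of $\U_\infty(\cH)$ is a direct sum of irreducible ones, and that these
extend to bounded representations of $\U(\cH)$.

For complex $\cH$ with an orthonormal basis indexed by $J$, the irreducible
ones are the tensor representations $\pi_\lambda$, where $\lambda:J\to\Z$ is
finitely supported (cf.~\cite{Ne98}). For finite $F\supseteq\supp\lambda$,
the weight vector of weight $\lambda$ generates the irreducible
$\gl(F)$-module with extremal weight $\lambda|_F$. The union of these
modules is dense.

\begin{prop}\label{prop:red}
Let $K=K_0\times\prod_{j=1}^n\U(\cH_j)$, where $K_0$ is finite dimensional
with compact Lie algebra, and put
$K_\infty:=K_0\times\prod_j\U_\infty(\cH_j)$. Every bounded irreducible
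representation of $K$ has the form $\rho=\rho_0\otimes\rho_1$. Here $\rho_0$
is an outer tensor product of an irreducible representation of $K_0$ and
representations of the $\U(\cH_j)$ as above, and $\rho_1$ is bounded,
irreducible and trivial on $K_\infty$. If $[\fp,\fp]$ lies in the Lie
algebra of $K_\infty$, then $\rho$ is inducible if and only if $\rho_0$ is.
\end{prop}

\begin{proof}
The center of $K_0$ acts by scalars. Decomposing under one factor after the
other, we see that $\rho|_{K_\infty}$ contains the restriction of some
$(\rho_0,V_0)$ of the stated form. Then $V_1:=\Hom_{K_\infty}(V_0,V)$ is a
non-zero Hilbert space with $\la S,T\ra\1=T^*S$, on which $K$ acts by
$\rho_1(k)T:=\rho(k)T\rho_0(k)^{-1}$. The evaluation map
$V_0\otimes V_1\to V$ is an isometric intertwiner, hence onto, and $\rho_1$
is irreducible. If $\dd\rho_1([\fp,\fp])=0$, then the form \eqref{eq:form}
for $\rho$ is the tensor product of the form for $\rho_0$ with the scalar
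product of $V_1$.
\end{proof}

\section{Motion groups and their central extensions}\label{sec:4}

In the flat case the form on $M(V)$ can be written down.

\begin{thm}\label{thm:flat}
If $G$ is flat, then a bounded irreducible representation $\rho$ of $K$ is
inducible if and only if $\dd\rho([z^*,z])\ge0$ for all $z\in\fp^+$.
If $[\fp,\fp]=0$, then $\dd\pi(\fp)=0$ for every semibounded representation
$\pi$.
\end{thm}

\begin{proof}
Since $[\fp,\fp]\subseteq\ker\ad_\fp$ is central, we have
$\dd\rho([w^*,z])=\beta(z,w)\1$ for a hermitian form $\beta$ on $\fp^+$, and
\eqref{eq:form} equals
$\sum_{\sigma\in S_n}\prod_j\beta(z_j,w_{\sigma(j)})\la v,v'\ra$. Up to a
positive factor, this comes from the restriction of $\beta^{\otimes n}$ to
symmetric tensors. It is positive semidefinite for all $n$ if and only if
$\beta$ is.

Let $[\fp,\fp]=0$, $x\in W_\pi\cap\fk$ and $y\in\fp$. Then $s_\pi$ is
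constant and finite on the line $\Ad(\exp\R y)x=x+\R[y,x]$, which forces
$\dd\pi([y,x])=0$. The non-empty open set $W_\pi\cap\fk$ spans $\fk$, and
$[\fp,d]=\fp$.
\end{proof}

For $G=\Heis(\fp)\rtimes K'$ we have $K=\R\times K'$ and
$[x,y]=2\operatorname{Im}\la x,y\ra\in\R$ on $\fp$. If
$\rho(t,\1)=e^{ict}\1$ and $z=x-i[d,x]$, then
$\dd\rho([z^*,z])=4c\|x\|^2$. So $\rho$ is inducible exactly for $c\ge0$.

\section{Hermitian groups with positive $JH^*$-triples}\label{sec:5}

In this section we determine the extendable representations when $G/K$ is a
symmetric Hilbert domain.

\subsection{The Classification Theorem}

Let $\dim\cH_+=\infty$ and $r:=\dim\cH_-\in\N\cup\{\infty\}$. The algebra
$\fu_{\rm res}(\cH_+,\cH_-)$ consists of the bounded operators on
$\cH_+\oplus\cH_-$ whose diagonal blocks are skew-hermitian and whose
off-diagonal blocks are mutually adjoint Hilbert--Schmidt operators. It
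contains $d=\frac i2\operatorname{diag}(\1,-\1)$. For type II ($\eps=-1$)
and type III ($\eps=1$), one takes $\cH_\pm=\cH$ and imposes
$x_{22}=-x_{11}^\top$ and $x_{12}^\top=\eps x_{12}$. For $r<\infty$ we put
$\g:=\fu_{\rm res}(\cH_+,\cH_-)$. In the other cases, $\g$ is the central
extension of the respective algebra by the real cocycle
$-i\tr(x_{12}y_{21}-y_{12}x_{21})$.

Let $G$ be the simply connected group with Lie algebra $\g$
(cf.~\cite[Sect.~IV]{Ne02}). Proposition~\ref{prop:red} applies, with the
following data.
\[\begin{array}{llll}
\text{type}&G&K&\rho_0\\ \hline
{\rm I}_\infty&\widehat{\U}_{\rm res}(\cH_+,\cH_-)&
 \R\times\U(\cH_+)\times\U(\cH_-)&e^{ict}\,\pi_\lambda\otimes\pi_{-\mu}\\
{\rm I}_{\rm fin}&\widetilde{\U}(\cH_+,\cH_-)&
 \U(\cH_+)\times\widetilde{\U}(\cH_-)&\pi_\lambda\otimes\pi_{-c-\mu}\\
{\rm II}&\widehat{\rm O}{}^*_{\rm res}(\cH)&\R\times\U(\cH)&
 e^{ict}\,\pi_\lambda\\
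{\rm III}&\widehat{\rm Sp}_{\rm res}(\cH)&\R\times\U(\cH)&
 e^{ict}\,\pi_\lambda
\end{array}\]
Here $c\in\R$, and $\lambda,\mu$ are finitely supported and integer valued.
For type I$_{\rm fin}$, $\pi_{-c-\mu}$ is the irreducible representation
with extremal weight $-c-\mu$, normalized by $\min\mu=0$. We put
\[ p:=|\supp\lambda|,\qquad q:=|\supp\mu|,\qquad
p_2:=|\{j:\lambda_j\ge2\}| .\]

\begin{thm}[Classification Theorem]\label{thm:class}
The representation $\rho_0\otimes\rho_1$ is inducible if and only if
\begin{description}
\item[\rm(I)] $\lambda,\mu\ge0$, and either $c\in p+q+\N_0$ or $c>p+r-1$;
\item[\rm(II)] $\lambda\ge0$ and $c\in p+\N_0$;
\item[\rm(III)] $\lambda\ge0$ and $2c\in p+p_2+\N_0$.
\end{description}
\end{thm}

The second alternative in (I) is void for $r=\infty$. In the notation of
\cite{Ne12}, $\lambda_+=\lambda$ and $\lambda_-=-\mu$, resp.\ $-c-\mu$. For
$r<\infty$, the numbers $a,b$ used there are $p+q$ and $p+r-1$.

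\medskip
We first pass to finite matrices. Let $E_{ij}$ be matrix units for
orthonormal bases indexed by $J_\pm$. Let $\mathbf c:=-i(1,0)\in\g_\C$ be
the central element which acts by $c$, and put $\mathbf c:=0$ if $r<\infty$.
For type I, $i,j\in J_+$ and $k,l\in J_-$, set
\[ z_{jk}:=E_{jk}\in\fp^+,\qquad A_{ij}:=E_{ij},\qquad
B_{kl}:=-E_{lk}+\delta_{kl}\mathbf c .\]
Then $z_{jk}^*=-E_{kj}$. The $A_{ij}$ and $B_{kl}$ are the standard
generators of two commuting copies of $\gl$, acting in the natural way on
the first and second index of $z$, and
\begin{equation}\label{eq:relI}
[z_{jk}^*,z_{il}]=\delta_{kl}A_{ij}+\delta_{ij}B_{lk}.
\end{equation}
For types II and III, let $z_{jk}\in\fp^+$ have upper right block
$E_{jk}+\eps E_{kj}$, and put
$A_{ij}:=\operatorname{diag}(E_{ij},-E_{ji})+\delta_{ij}\mathbf c$. Now the
$A_{ij}$ act on both indices of $z$, and
\begin{equation}\label{eq:relII}
[z_{jk}^*,z_{il}]=\delta_{kl}A_{ij}+\delta_{ij}A_{lk}
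+\eps(\delta_{jl}A_{ik}+\delta_{ik}A_{lj}).
\end{equation}

Write $L(\nu)$ for the irreducible unitary $\gl_n$-module with dominant
highest weight $\nu\in\R^n$. Restrict the indices to finite sets which
contain the supports (with all of $J_-$ if $r<\infty$), enumerated so that
$\lambda$ and $\mu$ decrease. The generators then span a finite dimensional
algebra $\fs$, and $\rho_0$ contains the $\fs^0$-module
\begin{equation}\label{eq:fin}
V(c,\lambda,\mu):=L(\lambda)\otimes L(c+\mu),\quad\text{resp.}\quad
V(c,\lambda):=L(c+\lambda).
\end{equation}
By Theorem~\ref{thm:int} and the continuity of \eqref{eq:form},
{\it $\rho_0$ is inducible if and only if all the modules \eqref{eq:fin} are
extendable.}

We use the following standard facts on $\gl_n$. The Casimir element
$\sum E_{ij}E_{ji}$ acts on $L(\nu)$ by
$\Cas(\nu)=|\nu|^2+2\la\nu,h\ra$, where $h_i=\frac{n+1}2-i$. Thus
\begin{equation}\label{eq:box}
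\Cas(\nu+e_i)-\Cas(\nu)=n+2(\nu_i+1-i).
\end{equation}
Every component $L(\kappa)$ of $L(\nu)\otimes L(\nu')$ has
$\kappa=\nu'+\tau$ for a weight $\tau$ of $L(\nu)$, and on this component
\begin{equation}\label{eq:Omega}
\Omega:=\sum_{i,j}E_{ij}\otimes E_{ji}
=\tfrac12\big(\Cas(\kappa)-\Cas(\nu)-\Cas(\nu')\big).
\end{equation}
Finally, by Pieri's rule, tensoring with $S^a\C^n$, resp.\ $\Lambda^a\C^n$,
adds $a$ boxes to a Young diagram in all ways with no two in the same
column, resp.\ row. In particular, $L(\lambda)$ occurs in
$S^{\lambda_1}\C^n\otimes\dots\otimes S^{\lambda_p}\C^n$ for $\lambda\ge0$.

\subsection{Necessary conditions for inducibility}

\begin{lem}\label{lem:step}
For type {\rm I}, let $\lambda\in\R^n$ and $m\in\R^s$ be dominant, with
$L(\lambda)\otimes L(m)$ extendable. Suppose that $\lambda+e_i$ is dominant.
\begin{description}
\item[\rm(a)] $m_k+\lambda_i+1-i\ge0$ for all $k$.
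\item[\rm(b)] If this inequality is strict for $k=1$, and $s>1$, then
$L(\lambda+e_i)\otimes L(m_2,\dots,m_s)$ is extendable.
\end{description}
\end{lem}

\begin{proof}
Let $\cD$ be a unitary $\fs$-module extending the given module, and let
$w\in L(m)$ be a highest weight unit vector. The map
\[ Z_k:\C^n\otimes L(\lambda)\to\cD,\qquad
e_j\otimes v\mapsto z_{jk}(v\otimes w),\]
is equivariant for the first copy of $\gl$. By \eqref{eq:relI},
$\|Z_k\xi\|^2=\la(m_k+\Omega)\xi,\xi\ra$. Let $\xi$ be a highest weight unit
vector of the component $L(\lambda+e_i)$. By \eqref{eq:box} and
\eqref{eq:Omega}, $\|Z_k\xi\|^2=m_k+\lambda_i+1-i$. This proves (a).

In (b) we have $Z_1\xi\ne0$. For $k\ge2$,
\[ z_{jk}^*z_{j'1}(v\otimes w)=\delta_{jj'}\,v\otimes B_{1k}w=0,\]
and the $B_{kl}$ with $k,l\ge2$ commute with $z_{j'1}$. For the subalgebra
obtained by omitting the index $k=1$, the vector $Z_1\xi$ is therefore
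annihilated by all $z_{jk}^*$ and generates a copy of
$L(\lambda+e_i)\otimes L(m_2,\dots,m_s)$.
\end{proof}

Assume now that all modules \eqref{eq:fin} are extendable.

\medskip\noindent{\bf Type I.}
If $\lambda$ had negative entries, we could take for $i$ the position of the
first one. Then $i>n-p$, and Lemma~\ref{lem:step}(a) would fail for large
$n$. Thus $\lambda\ge0$. If $r=\infty$, the same argument with $A$ and $B$
interchanged gives $\mu\ge0$.

We claim: {\it let $\lambda\in\N_0^n$ have $p$ non-zero entries, let exactly
$q$ entries of $m\in\R^s$ exceed $m_s$, and let $n\ge p+s$. If
$L(\lambda)\otimes L(m)$ is extendable, then $m_s\in p+q+\N_0$ or
$m_s>p+s-1$.}

Indeed, Lemma~\ref{lem:step}(a) with $i=p+1$ gives $m_1\ge m_s\ge p$. If
$m_1=p$, then $m_s=p$ and $q=0$. If $m_1>p$ and $s=1$, the second
alternative holds. If $m_1>p$ and $s>1$, then Lemma~\ref{lem:step}(b)
replaces $(p,q,s)$ by $(p+1,\max(q-1,0),s-1)$ and leaves the last entry of
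$m$ unchanged. So the claim follows by induction on $s$.

We apply it to $m=c+\mu$, with $s=r$ if $r<\infty$ and with arbitrarily
large $s$ otherwise. Then $m_s=c$, and we obtain (I).

\medskip\noindent{\bf Types II and III.}
Let $v$ be the weight vector of $\pi_\lambda$ of weight $\lambda$. Choose
disjoint finite index sets $F'\supseteq\supp\lambda$ and $F''$. Then
$A_{kl}v=c\delta_{kl}v$ for $k,l\in F''$. For $i,j\in F'$ and $k,l\in F''$,
the operators $z_{jk}$, $A_{ij}-c\delta_{ij}$ and $A_{kl}+c\delta_{kl}$
satisfy the relations of type I, and $v$ generates $V(2c,\lambda,0)$. The
case just treated, with $r=\infty$, gives $\lambda\ge0$ and $2c\in\N_0$.

Next we identify $\fs^+$ with $\Lambda^2\C^n$, resp.\ $S^2\C^n$, by
$z_{jk}\mapsto(e_j\otimes e_k+\eps e_k\otimes e_j)/\sqrt2$. Then
\eqref{eq:relII} says that the form on $\fs^+\otimes L(c+\lambda)$ is
$\la\Omega\,\cdot,\cdot\ra$. The Casimir eigenvalue of $\fs^+$ is
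$2n+2\eps$. On the component obtained by adding to $\lambda$ two boxes with
row and column numbers $(i,j)$ and $(i',j')$, \eqref{eq:box} and
\eqref{eq:Omega} therefore give
\[ 0\le\Omega=2c+(j-i)+(j'-i')-\eps .\]
For type III we add the boxes $(p+1,1)$ and $(p_2+1,2)$ and get
$2c\ge p+p_2$. This proves (III). For type II we add $(p+1,1)$ and
$(p+2,1)$ and get $c\ge p$.

It remains to show that $c\in\N_0$ for type II. Let $F''=\{1,\dots,2k\}$,
let $P$ be the Pfaffian of $(z_{ij})_{i,j\in F''}$, and let $P_j$ be the
Pfaffian with the indices $1,j$ omitted. Then
$P=\sum_{j\ge2}(-1)^jz_{1j}P_j$. We have $z_{12}^*P_jv=0$, because $A_{11}$
would act on this vector by $c-1$, whereas its eigenvalues on $\C[z_{ij}]v$
are at least $c$. For $j\ge3$, the operator $A_{j2}$ replaces the index $2$
by $j$, so $A_{j2}P_jv=(-1)^{j-1}P_2v$. Now \eqref{eq:relII} gives
\[ z_{12}^*Pv=(A_{11}+A_{22})P_2v+\sum_{j\ge3}(-1)^jA_{j2}P_jv
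=2(c-k+1)P_2v .\]
By symmetry in the indices, the $2k-1$ terms of $P$ contribute equally to
$\|Pv\|^2$. Hence $\|Pv\|^2=2(2k-1)(c-k+1)\|P_2v\|^2$. Inductively,
$\|Pv\|^2$ is a positive multiple of $c(c-1)\cdots(c-k+1)$. This is
non-negative for all $k$ only if $c\in\N_0$.

\subsection{Sufficiency}

{\bf The discrete points.} Polynomials in variables $x_j,y_k$ form a
pre-Hilbert space in which multiplication by a variable is adjoint to the
corresponding derivative. For type I, the operators
\[ z_{jk}=x_jy_k,\qquad A_{ij}=x_i\partial_{x_j},\qquad
B_{kl}=y_k\partial_{y_l}+\delta_{kl}\]
make it a unitary $\fs$-module. Polynomials of degree $a\ge0$ in $x$ alone,
or in $y$ alone, are annihilated by $\fs^-$. So $V(1,ae_1,0)$ and
$V(1,0,ae_1)$ are extendable. Let $c\in p+q+\N_0$. We take one such factor
for each row of $\lambda$ and of $\mu$, and $c-p-q$ factors $V(1,0,0)$. By
Pieri's rule, their tensor product contains $V(c,\lambda,\mu)$.

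For types II and III we use
\[ z_{jk}=x_jy_k+\eps x_ky_j,\qquad
A_{ij}=x_i\partial_{x_j}+y_i\partial_{y_j}+\delta_{ij}.\]
The polynomials in $x$ alone show that $V(1,ae_1)$ is extendable. A tensor
product of $c$ such modules settles type II. For type III we also have the
module $\C[x]$ with $z_{jk}=x_jx_k$ and
$A_{ij}=x_i\partial_{x_j}+\frac12\delta_{ij}$. Its parts of degree $0$ and
$1$ show that $V(\frac12,0)$ and $V(\frac12,e_1)$ are extendable. We tensor
$V(1,\lambda_je_1)$ for the $p_2$ rows with $\lambda_j\ge2$, $p-p_2$ copies
of $V(\frac12,e_1)$, and $2c-p-p_2$ copies of $V(\frac12,0)$. The product
contains $V(c,\lambda)$.

\medskip\noindent
{\bf The half line.} Let $r<\infty$ and $t:=c-p>r-1$. Since
$V(c,\lambda,\mu)=V(p,\lambda,0)\otimes V(t,0,\mu)$, it suffices to treat
$V:=V(t,0,\mu)$. Put $m:=t+\mu$ and
$\partial_{jk}:=\partial/\partial z_{jk}$. On $M(V)=\C[z]\otimes L(m)$,
\eqref{eq:relI} gives
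\[ z_{jk}^*=\sum_{i,l}z_{il}\partial_{ik}\partial_{jl}\otimes\1
+\sum_l\partial_{jl}\otimes B_{lk}.\]
The algebra $\gl_r$ acts on $\C[z]$ by $b_{kl}=\sum_jz_{jk}\partial_{jl}$.
In degree $N\ge1$ we therefore have
\[ \Delta:=\sum_{j,k}z_{jk}z_{jk}^*
=\sum_{k,l}b_{kl}b_{lk}\otimes\1-rN+\Omega .\]
Decompose the polynomials of degree $N$ into $\gl_r$-modules $L(\nu)$. On a
component $L(m+\tau)\subseteq L(\nu)\otimes L(m)$, the operator $\Delta$ is
the scalar
\[ \tfrac12(|\nu|^2+|\tau|^2)+\la\nu+\tau,h\ra+\la m,\tau\ra-rN .\]
The entries of $\nu$ and of $\tau$ are non-negative integers with sum $N$.
So the first term is at least $N$, and the third is at least $tN$. The
second is non-negative, because the reversed vector $\tau'$ is also a weight
of $L(\nu)$, so that $-\la\tau,h\ra=\la\tau',h\ra\le\la\nu,h\ra$.

Thus $\Delta$ is diagonalizable with eigenvalues at least $(t-r+1)N>0$. It
is symmetric for the form, so its eigenspaces are orthogonal. If
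$\Delta\xi=\alpha\xi$, then
$\alpha\la\xi,\xi\ra=\sum\la z_{jk}^*\xi,z_{jk}^*\xi\ra$. By induction on
$N$, the form is positive semidefinite. This completes the proof of
Theorem~\ref{thm:class}.\qed

\subsection{Type IV}

\begin{thm}\label{thm:IV}
Let $G$ be the simply connected group with Lie algebra
$\fo(\R^2,\cH_\R)$. A bounded representation $\rho$ of $K$ is extendable if
and only if $\dd\rho([\fp,\fp])=0$. Every semibounded representation $\pi$
of $G$ satisfies $\dd\pi(\fp)=0$.
\end{thm}

\begin{proof}
Here $\fk=\R d\oplus\fo(\cH_\R)$ acts faithfully on $\fp^+$. For a suitably
scaled orthonormal basis $(z_j)$ of $\cH_\R\subseteq\fp^+$, the formula for
the triple product thus reads
\[ [z_j^*,z_k]=\delta_{jk}X-M_{jk},\qquad
X:=-id,\quad M_{jk}:=E_{jk}-E_{kj}\in\fo(\cH_\R).\]
Let $\rho$ be extendable. We use the same letters for the operators on $V$,
put $a:=\|X\|$, and restrict the indices to any set of $n>2a+2$ elements.
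From $\|\sum z_kv_k\|^2\ge0$ we get $X\ge0$, and $M\le a$ for the
selfadjoint operator matrix $M=(M_{jk})$ on $V^n$. Hence $M^3\le aM^2$. Let
$\Tr$ denote the sum of the diagonal entries. Since
\[ (M^2)_{jl}-(M^2)_{lj}=\sum_k[M_{jk},M_{kl}]=(n-2)M_{jl},\]
the skew-symmetry of $M_{lj}$ in its indices gives
$\frac{n-2}2\Tr M^2=\Tr M^3\le a\Tr M^2$. So
$\Tr M^2=\sum M_{jk}M_{jk}^*=0$, and $M=0$.

For $Q:=\sum z_k^2$ and $v\in V$, we now find $z_j^*Qv=z_j(2X+2-n)v$. Thus
\[ 0\le\|Qv\|^2=n\la X(2X+2-n)v,v\ra\le n(2a+2-n)\la Xv,v\ra,\]
which forces $X=0$. By continuity, $\dd\rho([\fp,\fp])=0$. Conversely, this
condition makes \eqref{eq:form} vanish in positive degrees.

Let $\pi$ be semibounded. The vectors fixed by $\exp\fp$ form a
subrepresentation, and we may replace $\pi$ by its orthogonal complement.
Suppose that this is non-zero. By \eqref{eq:center} and $\fz(\fk)=\R d$, we
may assume $d\in W_\pi$ after passing to the dual. Take $V^0$ from
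Lemma~\ref{lem:ground}. For $v\in V^0$ and $z\in\fp^+$ we have $z^*v=0$ and
$\|zv\|^2=\la[z^*,z]v,v\ra=0$. So $\exp\fp$ fixes $V^0\ne0$, a
contradiction.
\end{proof}

\begin{rem}
The groups of this section account for all full groups with positive triple.
Their Lie algebras are the universal central extensions of the algebras
$\aut(\fp)\oplus\fp$ \cite[Sects.~I, IV]{Ne02}. So for any full $\g'$ with
the same triple there is a homomorphism $\alpha:\g\to\g'$ which is the
identity on $\fp$ and satisfies $\g'=\alpha(\g)+\fz(\g')$. A bounded
irreducible representation of $K'$ pulls back to one of $K$ with the same
form \eqref{eq:form}.
\end{rem}

\section{Hermitian groups with negative $JH^*$-triples}\label{sec:6}

For negative triples, the finite dimensional subalgebras we need are
compact, and the four types can be treated together.

\begin{thm}\label{thm:neg}
Let $\fp$ be an infinite dimensional negative $JH^*$-triple of type
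{\rm I--IV}. A bounded irreducible representation $(\rho,V)$ of $K$ is
inducible if and only if $\dd\rho([z^*,z])\ge0$ for all $z\in\fp^+$.
\end{thm}

\begin{proof}
The condition is necessary because $\la zv,zv\ra=\la\dd\rho([z^*,z])v,v\ra$.

For the converse, note that $\fp^+$ is the closure of a directed union of
finite dimensional simple subtriples $\fs^+$. They consist of finite
matrices or, for type IV, of combinations of finitely many real basis
vectors. By the continuity of \eqref{eq:form}, it suffices to extend $V$ to
each algebra $\fs=\fs^+\oplus\fs^0\oplus\fs^-$, where $\fs^-:=(\fs^+)^*$ and
$\fs^0:=[\fs^-,\fs^+]$. This algebra is perfect. Modulo its center, it is
the classical simple Lie algebra determined by the triple $\fs^+$. By Levi's
Theorem the center is zero. As the triple is negative, $\fs\cap\g$ is the
compact real form.

Let $S$ be the simply connected compact group with Lie algebra $\fs\cap\g$.
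The subalgebra $\fs^0\cap\g$ belongs to a closed connected subgroup $S^0$
containing a maximal torus $T$, and the natural homomorphism $S\to G$ maps
$S^0$ into $K$. Hence $V$ is a Hilbert direct sum of finite dimensional
irreducible $S^0$-modules $V'$, and it suffices to extend each $V'$.

Choose a positive system containing the roots of $\fs^+$, and let $\lambda$
be the lowest weight of $V'$. It is integral for $S$, since it comes from a
character of $T$. For positive roots $\alpha$ of $\fs^0$ we have
$\lambda(\check\alpha)\le0$. For a root vector $z\in\fs^+$ of $\alpha$, the
bracket $[z,z^*]$ is a positive multiple of $\check\alpha$, so our
hypothesis gives $\lambda(\check\alpha)\le0$ as well. By the Theorem of the
Highest Weight, $S$ has an irreducible unitary representation with lowest
weight $\lambda$. Under $\fs^0$, its lowest weight vector generates a copy
of $V'$ which is annihilated by $\fs^-$.
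\end{proof}

\end{document}
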